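# A short proof of the Calderon–Salter theorem on framed mapping class groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calderon and Salter showed that the image of a framed mapping class group acting on relative homology is the kernel of an explicit crossed homomorphism. We give a short proof for every framing in every genus $g\ge2$, both for marked points and for framings fixed along the boundary. After Poincaré–Lefschetz duality, the crossed homomorphism is $A\mapsto q\circ A-q$ for a quadratic form $q$. To realize an element of its kernel, we lift it to a product of Dehn twists and correct the lift by one separating twist and some bounding pair maps.

## 1. The theorem

Let $\Sigma$ be a closed connected oriented surface of genus $g\ge 2$, and let $Z\subset\Sigma$ consist of $n\ge1$ points. Let $S$ be the complement of small disjoint open discs around these points. Homology has integer coefficients. A *curve* is an oriented simple closed curve, possibly inessential, and we use the same letter for its homology class.

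A *framing* is a nowhere-zero vector field. The *winding number* $w_\psi(c)$ of an immersed closed curve $c$ is the number of turns that its tangent vector makes relative to the framing $\psi$.

Fix a framing $\phi$ of $\Sigma\setminus Z$. Every framing of $S$ is the restriction of such a framing. There are two framed mapping class groups:

- $\mathrm{PMod}(\Sigma,Z)[\phi]$ consists of the mapping classes that fix $Z$ pointwise and preserve $\phi$ up to homotopy.
- $\mathrm{Mod}(S)[\phi]$ consists of the mapping classes that are the identity near $\partial S$ and preserve $\phi|_S$ up to homotopy *relative to $\partial S$*.

Let $G=\mathrm{PAut}(H_1(\Sigma,Z))$ be the group of automorphisms of $H_1(\Sigma,Z)\cong H_1(S,\partial S)$ that preserve $H_1(\Sigma)$ with its intersection form and induce the identity on the quotient $\widetilde H_0(Z)$. A mapping class $f$ of either kind induces an element $\Psi(f)=f_*\in G$.

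**Theorem** (Calderon–Salter [CS1, Theorems A and C]). *There is a crossed homomorphism $\Theta_\phi\colon G\to H^1(\Sigma;\mathbb Z/2)$ such that*

$$\Theta_\phi(f_*)(c)=w_\phi(f(c))-w_\phi(c) \pmod 2 \tag{1}$$

*for every $f\in\mathrm{PMod}(\Sigma,Z)$ and every curve $c\subset\Sigma\setminus Z$. Moreover,*

$$\Psi\big(\mathrm{Mod}(S)[\phi]\big)=\Psi\big(\mathrm{PMod}(\Sigma,Z)[\phi]\big)=\ker\Theta_\phi .$$

### Previous work

For $n=1$ the theorem follows from classical work of Chillingworth, Johnson and Trapp [Ch, J1, J2, T]. The only proof of the general statement that I know is the one in [CS1]. To construct $\Theta_\phi$, it uses:

1. transitivity of the level 2 mapping class group on curves in a mod 2 homology class;
2. Humphries's generators for the level 2 group;
3. generators for the pure surface braid group;
4. generators for the Torelli group, with a separate case for $g=2$.

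To realize $\ker\Theta_\phi$, it uses:

5. winding numbers of arcs and Randal-Williams's generalized Arf invariant [RW];
6. a modification of a geometric basis, one curve or arc at a time, with cases according to the parities of the boundary winding numbers.

### What is new

The contribution of this paper is a proof that uses none of items 1–6. Beyond basic surface topology and duality, it needs only two classical facts, both of which are also used in [CS1].

**(PH)** *Poincaré–Hopf.* Let $F\subset S$ be a compact subsurface, with its boundary oriented so that $F$ lies on the left. For any framing of $S$, the winding numbers of the components of $\partial F$ sum to $\chi(F)$.

**(Sp)** The group $\mathrm{Sp}(H_1(\Sigma))$ is generated by the actions of Dehn twists [FM, Theorems 4.1 and 6.4].

The simplification comes from working in $H_1(S)$, the dual of relative homology. A framing need not define a quadratic form on $H_1(\Sigma)$, but it always defines one on $H_1(S)$. This gives a formula for $\Theta_\phi$ and replaces items 1–4. The failure of a mapping class to preserve $\phi$ is also a single vector in $H_1(S)$. We cancel that vector directly, which replaces items 5 and 6.

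The plan of lifting an automorphism and then correcting the lift is that of [CS1], and the individual tools are known:

- The quadratic form is Johnson's [J1]. It is used on punctured surfaces in [K1, GR], and a construction by counting double points appears in [K2].
- The affine space of framings and the twist formula are in [HJ, T, RW].
- The bounding pair computation goes back to [J2].
- Step 1 in Section 4 adapts to relative framings a computation that Kawazumi made for spin structures [K1, §1].

We prove all of these in the form needed.

## 2. Dehn twists acting on homology and on framings

Put $H=H_1(S)$, and let $R\subset H$ be the span of the boundary components. The intersection form $x\cdot y$ on $H$ is pulled back from the unimodular form on $H/R=H_1(\Sigma)$.

Intersection gives a perfect pairing of $H$ with $H_1(S,\partial S)$, under which $R$ is the annihilator of $H_1(\Sigma)$. Taking inverse transposes therefore identifies

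$$G=\{A\in\mathrm{Aut}(H): A \text{ preserves the intersection form and } A|_R=\mathrm{id}\}.$$

Diffeomorphisms preserve the pairing, so $f_*$ becomes the usual action of $f$ on $H$. We use this description from now on.

Let $\mathcal F$ be the set of framings of $S$ that agree with $\phi$ on $\partial S$, up to homotopy relative to $\partial S$. The group $\mathrm{Mod}(S)$ acts on $\mathcal F$ by pushforward, and $w_{f\psi}(f(c))=w_\psi(c)$.

Measure angles in full turns. The angle from one such framing to another is a map $(S,\partial S)\to(\mathbb R/\mathbb Z,0)$, whose homotopy class does not depend on the metric used. These homotopy classes form the group $H^1(S,\partial S)\cong H$. Hence $H$ acts freely and transitively on $\mathcal F$. Explicitly, $\psi+v$ is the framing that makes $v\cdot x$ turns relative to $\psi$ along each relative cycle $x$. In particular,

$$w_{\psi+v}(c)=w_\psi(c)-v\cdot c. \tag{2}$$

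Given a curve $c$, choose oriented coordinates $(s,t)\in\mathbb R/\mathbb Z\times[0,1]$ on an annulus around it, with $c$ running in the $s$-direction. The Dehn twist is $T_c(s,t)=(s+\tau(t),t)$, where $\tau$ equals $0$ near $t=0$ and $1$ near $t=1$. It acts on $H$ by $x\mapsto x+(c\cdot x)c$.

**Lemma 1.** *For $\psi\in\mathcal F$ and $k\in\mathbb Z$, we have $T_c^k\psi=\psi+k\,w_\psi(c)\,c$.*

*Proof.* On the annulus, let $\theta\colon\mathbb R\times[0,1]\to\mathbb R$ lift the angle from $\partial_s$ to $\psi$. Then $\theta(s+1,t)=\theta(s,t)-w_\psi(c)$.

The derivative of $T_c^k$ is a shear. Scaling its off-diagonal entry to zero deforms it to the identity, without changing it near the boundary of the annulus. So $T_c^k\psi$ is represented by the field with angle $\theta(s-k\tau(t),t)$.

The angle from $\psi$ to this field is the real-valued function $\theta(s-k\tau(t),t)-\theta(s,t)$ on the annulus. It equals $0$ at $t=0$ and $k\,w_\psi(c)$ at $t=1$. Outside the annulus the two fields agree. The number of turns along a relative cycle $x$ is therefore $k\,w_\psi(c)\,(c\cdot x)$. ∎

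**Lemma 2.** *Nonseparating curves span $H$, and the actions of Dehn twists generate $G$.*

*Proof.* Let $c$ be a nonseparating curve, and let $b$ be a boundary component, oriented with $S$ on its left. Since $S\setminus c$ is connected, an arc in it joins the left side of $c$ to $b$. The band sum along this arc is a curve $c'$ homologous to $c+b$. It is nonzero in $H/R$, hence nonseparating. So the span of the nonseparating curves contains $R$. That span also maps onto $H/R$, which proves the first claim.

By (Sp), the subgroup of $G$ generated by twists maps onto $\mathrm{Sp}(H/R)$. The kernel of $G\to\mathrm{Sp}(H/R)$ consists of the maps $1+\lambda$ with $\lambda\in\mathrm{Hom}(H/R,R)$, and composition corresponds to addition of the $\lambda$'s. By unimodularity, this kernel is generated by the maps $x\mapsto x+(c\cdot x)b$, with $c$ and $b$ as above. Such a map is induced by $T_{c'}T_c^{-1}$. ∎

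## 3. The crossed homomorphism

**Lemma 3** (Johnson). *There is a function $q\colon H\to\mathbb Z/2$, factoring through $H/2H$, such that*

$$q(x+y)=q(x)+q(y)+x\cdot y\qquad\text{and}\qquad q(c)=w_\phi(c)+1$$

*for all $x,y\in H$ and every curve $c$.*

*Proof.* Let $\gamma$ be a finite collection of oriented immersed circles in the interior of $S$, in general position. Let $w_\phi(\gamma)$ be the sum of their winding numbers, and set

$$N(\gamma)=w_\phi(\gamma)+\#\{\text{circles}\}+\#\{\text{double points}\}\in\mathbb Z/2 .$$

For two collections in general position,

$$N(\gamma\cup\delta)=N(\gamma)+N(\delta)+\gamma\cdot\delta. \tag{3}$$

Smoothing a double point compatibly with the orientations preserves the homology class. It preserves the total winding number, because the two new corners turn through opposite angles. It removes one double point and changes the number of circles by one. Hence it preserves $N$.

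Suppose that $[\gamma]\in2H$. After smoothing every double point, $\gamma$ is embedded and null-homologous mod 2. So, ignoring orientations, it is the boundary of a compact subsurface $F$. Reversing a circle only changes the sign of its winding number, and (PH) gives

$$N(\gamma)=\chi(F)+\#\pi_0(\partial F)=0 \pmod 2 .$$

Now suppose that $[\gamma]\equiv[\delta] \pmod{2H}$, and put the two collections in general position by a small isotopy. Then $N(\gamma\cup\delta)=0$ and $\gamma\cdot\delta$ is even, so (3) gives $N(\gamma)=N(\delta)$. Thus $q([\gamma])=N(\gamma)$ is well defined on $H/2H$. The two required identities are (3) and the definition of $N$. ∎

For $A\in G$ and $x\in H$, define

$$\Theta_\phi(A)(x)=q(Ax)-q(x).$$

This is additive in $x$ because $A$ preserves the intersection form. It vanishes on $R$ because $A$ fixes $R$ pointwise. So $\Theta_\phi(A)$ lies in $\mathrm{Hom}(H/R,\mathbb Z/2)=H^1(\Sigma;\mathbb Z/2)$. The definition gives at once the crossed homomorphism identity

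$$\Theta_\phi(AB)=\Theta_\phi(A)\circ B+\Theta_\phi(B).$$

(For the convention with a left action, use $A\mapsto\Theta_\phi(A^{-1})$, which has the same kernel.)

Formula (1) follows from $q(c)=w_\phi(c)+1$, since curves in $\Sigma\setminus Z$ can be isotoped into $S$. By Lemma 2, formula (1) determines $\Theta_\phi$, so this is the same map as in [CS1]. Its kernel is the stabilizer of $q$.

We now have

$$\Psi\big(\mathrm{Mod}(S)[\phi]\big)\subseteq\Psi\big(\mathrm{PMod}(\Sigma,Z)[\phi]\big)\subseteq\ker\Theta_\phi . \tag{4}$$

For the first inclusion, extend a diffeomorphism of $S$ by the identity, and extend a homotopy relative to $\partial S$ by the constant homotopy. The second follows from (1), because a mapping class that preserves $\phi$ preserves winding numbers.

## 4. Realizing the kernel

Let $A\in\ker\Theta_\phi$. By Lemma 2, we have $A=f_*$ for some product $f\in\mathrm{Mod}(S)$ of Dehn twists and their inverses. Write

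$$f\phi=\phi+v,\qquad v\in H .$$

We will find a mapping class that acts trivially on $H$ and also sends $\phi$ to $\phi+v$.

**Step 1: $q(v)=0$.**

Apply the twists in $f$ one at a time, starting from $\phi=\phi+0$. Suppose we have reached $\psi=\phi+u$ with $q(u)=0$, and that the next twist is $T_c^{\pm1}$. Put $m=w_\psi(c)$. By Lemma 1, the next framing is $\phi+(u\pm mc)$. By (2) and Lemma 3, we have $q(c)+u\cdot c=m+1 \pmod 2$. Hence

$$q(u\pm mc)=q(u)+m\,\big(q(c)+u\cdot c\big)=m(m+1)=0 \pmod 2 .$$

The claim follows by induction.

**Step 2: one separating twist produces $v$ modulo $2H$.**

For every curve $c$, equations (2) and (1) give

$$v\cdot f(c)=w_\phi(f(c))-w_{f\phi}(f(c))=w_\phi(f(c))-w_\phi(c)\equiv\Theta_\phi(A)(c)=0 \pmod 2 .$$

So $v$ pairs evenly with all of $H$. Since the form on $H/R$ is unimodular, $v\in R+2H$. Thus $v$ is congruent mod $2H$ to a sum of distinct boundary components.

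Choose a curve $d\subset S$ bounding a disc in $\Sigma$ that contains exactly those boundary components (possibly none). Then $d\in R$, so $T_d$ acts trivially on $H$. Also $d\equiv v\pmod{2H}$, so $q(d)=0$ by Step 1. This says that $w_\phi(d)$ is odd, and therefore $w_\phi(d)\,d\equiv v \pmod{2H}$. By Lemma 1,

$$f\phi=T_d\phi+2y\qquad\text{for some }y\in H .$$

**Step 3: bounding pair maps produce all of $2H$.**

Let $c$ be a nonseparating curve. Its complement is connected and has genus $g-1\ge1$, so it contains a one-holed torus. Join this torus by a band to a thin collar on the left of $c$. The result is a subsurface of Euler characteristic $-2$ with oriented boundary $c-c'$, for some curve $c'$. Thus $c'$ is homologous to $c$, and (PH) gives $w_\eta(c')=w_\eta(c)+2$ for every $\eta\in\mathcal F$.

By Lemma 1, $T_{c'}\eta=T_c\eta+2c$. Taking $\eta=T_c^{-1}\psi$ gives

$$T_{c'}T_c^{-1}\psi=\psi+2c\qquad\text{for all }\psi\in\mathcal F .$$

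The map $T_{c'}T_c^{-1}$ acts trivially on $H$, since $c$ and $c'$ are homologous. Nonseparating curves span $H$, so some product $h$ of these maps and their inverses acts trivially on $H$ and translates $\mathcal F$ by $2y$.

**Conclusion.** We have $hT_d\,\phi=f\phi$. Hence $(hT_d)^{-1}f$ lies in $\mathrm{Mod}(S)[\phi]$ and induces $A$. Both inclusions in (4) are therefore equalities, and the theorem is proved. ∎

## 5. Remarks

**Where the hypotheses enter.** The assumption $g\ge2$ is needed only in Step 3. For the marked-point statement alone [CS1, Theorem A], Step 1 and the twist $T_d$ can be omitted. Indeed, for $r\in R$ the framings $\psi$ and $\psi+r$ are homotopic once the boundary values are allowed to move. It is then enough to know that $v\in R+2H$ and to apply Step 3.

**The shape of the kernel.** The dichotomy of [CS1, §6] can be read off from $q$. For $\lambda\in\mathrm{Hom}(H/R,R)$ and $A\in G$,

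$$\Theta_\phi\big(A(1+\lambda)\big)=\Theta_\phi(A)+q\circ\lambda .$$

If every boundary winding number is odd, then $q|_R=0$. In that case $q$ descends to $H_1(\Sigma)$, and $\ker\Theta_\phi$ is the full preimage of its stabilizer in $\mathrm{Sp}(2g,\mathbb Z)$. Otherwise $\lambda\mapsto q\circ\lambda$ maps onto $H^1(\Sigma;\mathbb Z/2)$. Then $\ker\Theta_\phi$ maps onto $\mathrm{Sp}(2g,\mathbb Z)$, with kernel $\{1+\lambda: q\circ\lambda=0\}$.

**Strata.** The application to strata of abelian differentials [CS1, Theorem B] follows exactly as in [CS1], by combining the theorem above with the topological monodromy theorem [CS2, Theorem A].

## References

[Ch] D. R. J. Chillingworth, *Winding numbers on surfaces I, II*, Math. Ann. 196 (1972), 218–249, and 199 (1972), 131–153.

[CS1] A. Calderon and N. Salter, *Relative homological representations of framed mapping class groups*, Bull. Lond. Math. Soc. 53 (2021); arXiv:2002.02471.

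[CS2] A. Calderon and N. Salter, *Framed mapping class groups and the monodromy of strata of abelian differentials*, J. Eur. Math. Soc. 25 (2023), 4719–4790.

[FM] B. Farb and D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[GR] R. Gutiérrez-Romo, *Classification of Rauzy–Veech groups: proof of the Zorich conjecture*, Invent. Math. 215 (2019); arXiv:1706.04923.

[HJ] S. Humphries and D. Johnson, *A generalization of winding number functions on surfaces*, Proc. London Math. Soc. (3) 58 (1989), 366–386.

[J1] D. Johnson, *Spin structures and quadratic forms on surfaces*, J. London Math. Soc. (2) 22 (1980), 365–373.

[J2] D. Johnson, *An abelian quotient of the mapping class group $\mathcal I_g$*, Math. Ann. 249 (1980), 225–242.

[K1] N. Kawazumi, *The mapping class group orbits in the framings of compact surfaces*, Q. J. Math. 69 (2018); arXiv:1703.02258.

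[K2] N. Kawazumi, *$\mathbb K$-framings and $\mathbb K$-quadratic forms on surfaces*, arXiv:2604.27531 (2026).

[RW] O. Randal-Williams, *Homology of the moduli spaces and mapping class groups of framed, $r$-Spin and Pin surfaces*, J. Topol. 7 (2014); arXiv:1001.5366.

[T] R. Trapp, *A linear representation of the mapping class group $\mathcal M$ and the theory of winding numbers*, Topology Appl. 43 (1992), 47–64.
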